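\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\St}{\operatorname{St}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quaternionic fake quadrics]{Quaternionic fake quadrics: parity and exceptional collections}
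\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quaternionic fake quadric is spin, which answers Catanese's parity question for these surfaces. We then construct exceptional collections of four line bundles on all fake quadrics of Kuga--Shavel type.
\end{abstract}

\maketitle

\section{Introduction}

A fake quadric is a minimal complex surface of general type with the Betti numbers of $\Pp^1\times\Pp^1$, so that $p_g=q=0$ and $K^2=8$. It is called even or odd according to the parity of its intersection form. There are two classical sources of examples. One is the free quotients of products of curves. The other is the \emph{quaternionic} fake quadrics $\Gamma\backslash(\Hh\times\Hh)$, where $\Hh$ is the upper half plane and $\Gamma$ is a torsion-free irreducible cocompact lattice in $\mathrm{PSL}_2(\Rr)\times\mathrm{PSL}_2(\Rr)$. These go back to Kuga and Shavel \cite{Sh}. More examples are given in \cite{Dz,DR}, and the possible commensurability classes are listed in \cite{LSV}.

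\medskip
Catanese \cite{Ca} found the first odd fake quadrics. He asked which of the other known ones are odd, including those of \cite{Dz,DR}. Quotients of products of curves have since been treated in \cite{CKKL,Mix}, and both parities occur among them. Exceptional collections of the maximal length four have also been constructed on such quotients, first by Galkin and Shinder \cite{GS} and then, among others, in \cite{LS,KKL}. All of this work uses the two curves, which have no counterpart when the lattice is irreducible.

\medskip
We show that all quaternionic fake quadrics are even, and in fact spin (Theorem \ref{spin}). The proof needs no classification. We then use the spin structure to build an exceptional collection of four line bundles, under a condition on the level of $\Gamma$ (Theorem \ref{criterion}). We verify the condition whenever $\Gamma$ contains the norm one group of a maximal order over a real quadratic field (Theorem \ref{KS}), a class that includes all the surfaces of \cite{Sh}. To our knowledge, no exceptional collection of length four was previously known on a quaternionic fake quadric. We do not obtain such a collection on every quaternionic fake quadric, and we do not treat lattices that interchange the two factors of $\Hh\times\Hh$.

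\medskip
Let $\Gamma\subset\mathrm{PSL}_2(\Rr)^2$ be a torsion-free irreducible cocompact lattice and let $X=\Gamma\backslash\Hh^2$. By Margulis' arithmeticity theorem and Borel's description of the commensurator (see \cite{Bo} and \cite[Section 2]{Dz}), we may assume that
$$
\Gamma\subset B^+/k^*.
$$
Here $k$ is a totally real field with real places $v_1,\ldots,v_d$, and $B$ is a quaternion division algebra over $k$, split at $v_1,v_2$ and ramified at the other real places. We write $x_i=v_i(x)$ for $x\in k$, and $k_+$ for the group of totally positive elements. The group $B^+$ consists of the elements of $B$ whose reduced norm $\Nrd$ lies in $k_+$. Let $\tG$ be the preimage of $\Gamma$ in $B^+$.

For $\gamma\in B^+$ with image $\left(\begin{smallmatrix}*&*\\ c_i&d_i\end{smallmatrix}\right)$ at $v_i$, and $z=(z_1,z_2)\in\Hh^2$, put
$$
j_i(\gamma,z)=\frac{c_iz_i+d_i}{\sqrt{(\Nrd\gamma)_i}},\qquad i=1,2.
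$$
These are cocycles, and $j_i(x,z)=\sgn x_i$ for $x\in k^*$. Let $a,b$ be integers and let $\psi$ be a unitary character of $\tG$ such that
\begin{equation}\label{central}
\psi(x)=(\sgn x_1)^a(\sgn x_2)^b\quad\text{for all }x\in k^*.
\end{equation}
The cocycle $\psi j_1^aj_2^b$ then descends to $\Gamma$. It defines a line bundle $L(a,b;\psi)$ on $X$, whose sections are the holomorphic functions with
$$
f(\gamma z)=\psi(\gamma)\,j_1(\gamma,z)^a\,j_2(\gamma,z)^b\,f(z)\quad\text{for all }\gamma\in\tG.
$$
We write line bundles additively. The canonical bundle is $K=K_1+K_2$, where $K_1=L(2,0;1)$ and $K_2=L(0,2;1)$. The curvature of the invariant metric
\begin{equation}\label{metric}
\|f\|^2=|f|^2(\operatorname{Im}z_1)^a(\operatorname{Im}z_2)^b
\end{equation}
shows that $K_1^2=K_2^2=0$, and that $L(a,b;\psi)$ is numerically equivalent to $\frac12(aK_1+bK_2)$.

\begin{theorem}\label{spin}
There is a character $\eta\colon k_+\to\{\pm1\}$ for which $\theta=L(1,1;\eta\circ\Nrd)$ is defined, and $2\theta=K$ in $\operatorname{Pic}X$. Hence $X$ is spin and its intersection form is even. If $X$ is a fake quadric, then $\frac12K_1$ and $\frac12K_2$ form a basis of the lattice $\Num(X)$.
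\end{theorem}

\begin{proof}
The character $x\mapsto\sgn(x_1x_2)$ of $k^*$ is trivial on $-1$. Therefore the formula
$$
\eta(x^2)=\sgn(x_1x_2)
$$
defines a character of the subgroup $(k^*)^2$ of $k_+$. It is trivial on $(k_+)^2$, so it is a linear form on the subspace $(k^*)^2/(k_+)^2$ of the $\Ff_2$-vector space $k_+/(k_+)^2$. We extend it to the whole space.

\medskip
For $x\in k^*$ we have $\Nrd x=x^2$, so $\eta\circ\Nrd$ satisfies \eqref{central} with $a=b=1$. Its square is trivial, which gives $2\theta=L(2,2;1)=K$. Since $w_2(X)$ is the reduction of $K$ modulo $2$, the surface is spin.

\medskip
Now let $X$ be a fake quadric. The lattice $\Num(X)=H^2(X,\Zz)/\text{torsion}$ is even and unimodular of signature $(1,1)$, so it has a basis with $e_1^2=e_2^2=0$ and $e_1e_2=1$. The classes $K_i$ are isotropic and $K_1K_2=4$. We may thus assume that $K_i\equiv m_ie_i$ with $m_i>0$ and $m_1m_2=4$. Both $m_i$ are even because $K_1+K_2=2\theta$, so $m_1=m_2=2$.
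\end{proof}

\section{Vanishing in partial weight one}

Let $\Lambda$ be a maximal order of $B$ and let $\Lambda^1$ be its group of elements of reduced norm one. For a nonzero ideal $\nn$ of $\Oo_k$, let $\Lambda^1(\nn)$ be the subgroup of elements congruent to $1$ modulo $\nn\Lambda$.

\medskip
It is classical that an elliptic newform of weight one cannot have a Steinberg component at $p$, since its $p$-th coefficient would be $p^{-1/2}$ times a root of unity. We apply the same observation at a prime where $B$ ramifies. Fakhruddin \cite{Fa} also used a single prime to prove vanishing on certain fake projective planes, by the different method of $2$-adic uniformization. We need the following standard results, in which $\Aa$ denotes the adeles of $k$.

\medskip
(a) Let $\pp$ be a prime of $k$. Every subgroup of finite index in $\Oo_k^*$ contains all units congruent to $1$ modulo some ideal prime to $\pp$ (Chevalley \cite{Ch}).

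\medskip
(b) To an infinite-dimensional automorphic representation $\Pi$ of $B_\Aa^*$ there corresponds a cuspidal representation $\pi$ of $\mathrm{GL}_2(\Aa)$, with $\pi_v\cong\Pi_v$ wherever $B$ is split. If $B$ ramifies at a real place $v$ and $\Pi_v$ is trivial, then $\pi_v$ is the discrete series of weight two. If $B$ ramifies at a finite place $v$ and $\Pi_v=\epsilon\circ\Nrd$, then $\pi_v$ is the twisted Steinberg representation $\St\otimes\epsilon$ (Jacquet and Langlands \cite{JL}).

\medskip
(c) At a finite place, the Kirillov model of $\pi_v$ contains all locally constant compactly supported functions on $k_v^*$. The model of $\St\otimes\epsilon$ also contains the function equal to $\epsilon(y)|y|_v$ for $|y|_v\leq1$ and to zero elsewhere \cite[Section 4.7]{Bu}.

\medskip
(d) The Fourier coefficients of a holomorphic Hilbert modular form of any weight $\kappa\in\Zz^d$, for a congruence subgroup of $\mathrm{SL}_2(k)$, generate a finitely generated subgroup of $\Cc$.

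\medskip
Statement (d) comes from the algebraic theory of $q$-expansions, see \cite[Section 6]{Ra} and \cite[Sections 1.2 and 1.7]{Ka}. After a substitution $z\mapsto Mz$, the form has level $\Gamma_{00}(N)$ in the sense of Katz. That moduli problem and its Tate objects are defined over $\Zz$, and the weight is defined over the integers of the Galois closure of $k$. By flat base change, the form is a finite $\Cc$-linear combination of forms with coefficients in that ring. The $\kappa_i$ need not have the same parity.

\begin{proposition}\label{vanishing}
Let $\pp$ be a finite prime at which $B$ ramifies, and let $\nn$ be prime to $\pp$. Let $(a,b)$ be $(1,2)$ or $(2,1)$. If a holomorphic function $f$ on $\Hh^2$ satisfies
\begin{equation}\label{law}
f(\gamma z)=j_1(\gamma,z)^aj_2(\gamma,z)^bf(z)
\end{equation}
for all $\gamma\in\Lambda^1(\nn)$, then $f=0$.
\end{proposition}

\begin{proof}
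By symmetry we may take $(a,b)=(1,2)$. Suppose that $f\neq0$.

\medskip
We first pass to the adeles. By (a), there is an ideal $\mm\subset\nn$ prime to $\pp$ such that every unit congruent to $1$ modulo $\mm$ is the square of a totally positive unit congruent to $1$ modulo $\nn$. Let $U$ be the group of elements of $\widehat\Lambda^*=\prod_{v\nmid\infty}\Lambda_v^*$ that are congruent to $1$ modulo $\mm$. It contains $\Lambda_\pp^*$. Every element of $B^+\cap U$ is the product of a totally positive unit of $k$ and an element of $\Lambda^1(\nn)$. Hence \eqref{law} holds on $B^+\cap U$.

Let $B_\infty^+$ be the identity component of $(B\otimes_\Qq\Rr)^*$, and let $\mathbf{i}=(\sqrt{-1},\sqrt{-1})\in\Hh^2$. The formula
$$
\varphi(\delta gu)=j_1(g,\mathbf{i})^{-1}j_2(g,\mathbf{i})^{-2}f(g\mathbf{i}),\qquad \delta\in B^*,\ g\in B_\infty^+,\ u\in U,
$$
defines a function on an open and closed subset of $B_\Aa^*$, which we extend by zero. It is invariant under $B^*$ on the left, and under the identity component $Z$ of $(k\otimes_\Qq\Rr)^*$.

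\medskip
The quotient $B^*Z\backslash B_\Aa^*$ is compact, so $\varphi$ has a nonzero projection to some irreducible automorphic representation $\Pi$. The central character of $\Pi$ is trivial on $Z$, and therefore has finite order. The components of $\Pi$ at $v_1$ and $v_2$ contain vectors of weights $1$ and $2$ killed by the lowering operators. In particular, $\Pi$ is infinite-dimensional. The components at the other real places are trivial. Finally, $\Pi_\pp$ has a vector fixed by the normal subgroup $\Lambda_\pp^*$ of $B_\pp^*$. Thus $\Pi_\pp=\epsilon\circ\Nrd$ for an unramified character $\epsilon$. It has finite order, since $\epsilon^2$ is the central character at $\pp$.

\medskip
Let $\pi$ correspond to $\Pi$ as in (b). We choose a pure tensor in $\pi$. At the real places we take the lowest weight vectors, of weights $\kappa=(1,2,\ldots,2)$. At the finite places we specify functions $w_v$ in the Kirillov models, using (c). At $\pp$ we take the function described there. At almost all other places we take the spherical vector with $w_v(1)=1$, and at the remaining ones we take the characteristic function of the units. Thus $w_v=1$ on the units for every $v\neq\pp$.

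This vector defines a holomorphic Hilbert cusp form of weight $\kappa$ for a congruence subgroup. Up to a nonzero constant, its Whittaker expansion is
$$
\sum_{\xi\in k_+}c(\xi)\exp\Big(2\pi\sqrt{-1}\sum_i\xi_iz_i\Big),\qquad
c(\xi)=\prod_{i=1}^d\xi_i^{\kappa_i/2}\prod_{v\nmid\infty}w_v(\xi).
$$

\medskip
Let $\alpha$ be a totally positive generator of a positive power of $\pp$. It is a unit away from $\pp$, and $|\alpha|_\pp=(\alpha_1\cdots\alpha_d)^{-1}$. Hence for all $n\geq0$ we have
$$
c(\alpha^n)=\lambda^n,\qquad\text{where }\lambda=\epsilon(\alpha)\,\alpha_1^{-1/2}.
$$
By (d), the ring $\Zz[\lambda]$ is finitely generated as a group, so $\lambda$ is an algebraic integer. Since $\epsilon(\alpha)$ is a root of unity, $\alpha^{-1}$ is then integral. This contradicts $\alpha\in\pp$.
\end{proof}

\section{Exceptional collections}

From now on $X$ is a fake quadric. All line bundles on $X$ are exceptional objects, because $p_g=q=0$. A sequence of line bundles $E_1,\ldots,E_n$ is therefore an exceptional collection if and only if $E_i-E_j$ has no cohomology for all $i<j$. Its length is at most $\dim H^*(X,\Qq)=4$. The collection below has one of the numerical types considered in \cite{GS}.

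\begin{theorem}\label{criterion}
Let $\pp$ be a finite prime at which $B$ ramifies, and let $\nn$ be prime to $\pp$. Suppose that $\tG$ contains $\Lambda^1(\nn)$, and has a unitary character $\psi_0$ that is trivial on $\Lambda^1(\nn)$ and satisfies $\psi_0(-1)=-1$. Then there is a line bundle $A\equiv\frac12K_1$ such that
$$
\Oo_X,\quad\Oo_X(-A),\quad\Oo_X(-\theta),\quad\Oo_X(-\theta-A)
$$
is an exceptional collection.
\end{theorem}

\begin{proof}
The character $x\mapsto\psi_0(x)^{-1}\sgn x_1$ of $k^*$ is trivial on $-1$. It can thus be written as $x\mapsto\rho(x^2)$, and $\rho$ extends to a unitary character of $k_+$. Then $\psi=\psi_0\cdot(\rho\circ\Nrd)$ satisfies \eqref{central} with $(a,b)=(1,0)$. We put $A=L(1,0;\psi)$. Both $\psi$ and the character $\eta\circ\Nrd$ of Theorem \ref{spin} are trivial on $\Lambda^1(\nn)$.

\medskip
We must show that $A$, $\theta$, $\theta-A$ and $\theta+A$ have no cohomology. The Riemann--Roch formula gives
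$$
\chi(X,L(a,b;\,\cdot\,))=(a-1)(b-1),
$$
so all four have Euler characteristic zero. By Serre duality and $K=2\theta$, it suffices to show that none of
$$
\theta,\qquad K-A,\qquad\theta+A,\qquad A,\qquad\theta-A
$$
has a nonzero section.

\medskip
The square of a section of $\theta$ is a section of $K$, so it vanishes. The bundles $K-A$ and $\theta+A$ have weights $(1,2)$ and $(2,1)$, and their characters are trivial on $\Lambda^1(\nn)$. They have no sections by Proposition \ref{vanishing}.

\medskip
Let $f$ be a nonzero section of $A$. Its norm \eqref{metric} attains a maximum, say at $(z_1,z_2)$. By the maximum principle, $f$ is constant on $\{z_1\}\times\Hh$. The image of this set is dense in $X$, because the projection of $\Gamma$ to the first factor is dense. So $\|f\|$ is constant and $A$ is trivial, which contradicts $A\cdot K_2=2$. The same argument applies to $\theta-A$, which has weight $(0,1)$.
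\end{proof}

\section{The surfaces of Kuga and Shavel}

We say that the fake quadric $X$ is of \emph{Kuga--Shavel type} if $k$ is real quadratic and $\tG$ contains $\Lambda^1$ for some maximal order $\Lambda$. We assume this throughout the section, with no restriction on the class number. One example is $\Gamma=\Lambda^1/\{\pm1\}$ for the algebra over $\Qq(\sqrt2)$ ramified at $(\sqrt2)$ and $(5)$, see \cite[Section 4]{DR}.

\medskip
Let $D$ be the discriminant of $k$ and let $t$ be the number of its prime divisors. Let $R$ be the set of primes at which $B$ ramifies. Its cardinality $r$ is even and positive.

For a prime $v\notin R$, the closure of $\Gamma$ in $\mathrm{PGL}_2(k_v)$ is compact, so it fixes a point of the Bruhat--Tits tree. By strong approximation it contains the image of $\Lambda_v^1$, whose only fixed point is the vertex $\Lambda_v$. Hence $\Gamma$ lies in the normalizer $N$ of $\Lambda$ in $B^+/k^*$. The reduced norm maps $N$ to the group
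$$
V=\{n\in k_+/(k^*)^2:\ n\text{ has even valuation at all primes outside }R\},
$$
with kernel $\Lambda^1/\{\pm1\}$. Thus $\Gamma$ is the full preimage in $N$ of its image $W\subset V$. Since $\chi(\Oo_X)=1$, Shimizu's volume formula \cite[Section 2.2]{Dz} gives
\begin{equation}\label{volume}
|W|=\frac12\,\zeta_k(-1)\prod_{\pp\in R}(\mathrm{N}\pp-1),\qquad\text{where }\zeta_k(-1)=\frac{D^{3/2}\zeta_k(2)}{4\pi^4}.
\end{equation}

\medskip
We call a class $n\in V$ \emph{elliptic} if $-n$ is a nonsquare in $k_\pp$ for every $\pp\in R$. The next lemma is a form of Shavel's torsion criterion \cite{Sh}. We include a proof that works for any class number.

\begin{lemma}\label{torsion}
The group $W$ contains no elliptic class.
\end{lemma}

\begin{proof}
Suppose that $n\in W$ is elliptic. The field $F=k(\sqrt{-n})$ then embeds in $B$, so there is $y\in B$ with $y^2=-n$ and $\Nrd y=n$. At a prime outside $R$, a scalar multiple of $y$ has trace zero and unit norm. Hence $y$ normalizes some maximal order, whose completion we write as $x\widehat\Lambda x^{-1}$ for a finite idele $x$ of $B$. We may multiply $x$ on the left by any finite idele of $F$, since these commute with $y$.

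\medskip
By Eichler's theorem \cite[Chapter III]{Vi}, the reduced norm identifies $B^*\backslash\widehat B^*/\widehat\Lambda^*$ with the class group of $k$. The extension $F/k$ ramifies at infinity, so the norm from the class group of $F$ to that of $k$ is surjective. We may therefore assume that $x\in B^*$. Then $x^{-1}yx$ gives an element of order two in $N$ with norm $n$. It lies in $\Gamma$, which is impossible.
\end{proof}

\begin{lemma}\label{two}
The algebra $B$ ramifies at exactly two primes.
\end{lemma}

\begin{proof}
Consider the map $V\to\Ff_2^r$ given by the valuations at $R$. By genus theory its kernel has order $2^{t-1}$, and $(e_\pp)$ lies in its image if and only if $\prod\pp^{e_\pp}$ is in the principal genus. A class that maps to $(1,\ldots,1)$ is elliptic, so the image of $W$ is a proper subgroup. Thus $|W|\leq2^{r-1}2^{t-1}$, and \eqref{volume} gives
\begin{equation}\label{bound}
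\zeta_k(-1)\,P\leq2^{t-1},\qquad\text{where }P=\prod_{\pp\in R}\frac{\mathrm{N}\pp-1}{2}.
\end{equation}

\medskip
Suppose that $r\geq4$. There are at most two primes of each norm. So the splitting of $2$ and $3$ in $k$ gives a lower bound $P_0$ for $P$, computed from the four smallest possible norms. It also determines the product $E$ of the Euler factors of $\zeta_k(2)$ above $2$ and $3$. As $\zeta_k(2)>E$ and $4\pi^4<390$, we obtain
\begin{equation}\label{disc}
\frac{D^{3/2}}{2^{t-1}}<\frac{390}{EP_0}.
\end{equation}
The right side is always less than $694$, which forces $t\leq3$ and $D\leq197$. All solutions of \eqref{disc} are listed in Table \ref{tab1}.

\medskip
For these fields we compute $\zeta_k(-1)$ by Siegel's formula
$$
\zeta_k(-1)=\frac1{60}\sum_{b^2<D,\ b\equiv D\ (2)}\sigma_1\Big(\frac{D-b^2}{4}\Big).
$$
For $D=40,57,73,105$ the values are $\frac76,\frac73,\frac{11}3,6$. Each has an odd prime in its numerator, which is impossible because \eqref{volume} is a power of $2$.

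The other fields appear in Table \ref{tab2}. The inequality \eqref{bound} fails for $D=5,8,12,13,17,60$. For $D=21,24,28$ it forces $R$ to consist of the four primes of smallest norm. For $D=33$ it leaves the norms $2,2,3,11$ and $2,2,3,17$, and the first choice does not make \eqref{volume} a power of $2$.

\medskip
In the four remaining cases $t=2$ and $r=4$. Moreover, $R$ contains a prime outside the principal genus, of norm $5,5,3,17$ for $D=21,24,28,33$ respectively. Hence $|V|=16$. By \eqref{volume}, $W=V$ for $D=21,33$, and $W$ has index two for $D=24,28$. In each case we now find an elliptic class in $W$, contrary to Lemma \ref{torsion}. Only the primes where the class has even valuation need to be checked.

\medskip
For $D=21$ the class $10$ is elliptic, since $-10\equiv2\pmod 3$.

For $D=33$ take $n=\frac12(21\pm\sqrt{33})$, of norm $102$, with the sign chosen so that the prime of norm $17$ in $R$ divides it. It has even valuation at just one prime of $R$, whose completion is $\Qq_2$. There it is the unit root of $n^2-21n+102=0$, so $-n\equiv5\pmod8$. Thus $n$ is elliptic.

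\medskip
In the other two cases we give classes $n_1,n_2\in V$ such that $n_1$, $n_2$ and $n_1n_2$ are all elliptic. A subgroup of index two contains one of the three.

For $D=24$ take $n_1=4-\sqrt6$ and $n_2=6-\sqrt6$, of norms $10$ and $30$. The element $-n_1$ reduces to $2$ at the prime above $3$, and at the prime above $5$ where $\sqrt6\equiv1$. The element $-n_2$ reduces to $3$ at the other prime above $5$. The product has even valuation only above $2$, and its norm $300$ is not a square in $\Qq_2$.

For $D=28$ take $n_1=14+4\sqrt7$ and $n_2=14+2\sqrt7$, of norms $84$ and $168$. The element $-n_1$ reduces to $2$ at the prime above $3$ where $\sqrt7\equiv-1$, and its norm $84$ is not a square in $\Qq_2$. The element $-n_2$ reduces to $2$ at the other prime above $3$. The product $84(3+\sqrt7)$ has even valuation only at $(\sqrt7)$, where $-n_1n_2/7$ reduces to the nonsquare $6$.
\end{proof}

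\begin{lemma}\label{hilbert}
There is a prime $\qq\in R$ of odd norm such that the Hilbert symbol $(m,n)_\qq$ equals $1$ for all $m,n\in W$.
\end{lemma}

\begin{proof}
Write $R=\{\pp_1,\pp_2\}$, and let $W_i$ be the image of $W$ in $k_{\pp_i}^*/(k_{\pp_i}^*)^2$. Let $C_i\subset W$ be the preimage of the class of $-1$. It is either empty or a coset of the kernel of $W\to W_i$. Lemma \ref{torsion} says that $W=C_1\cup C_2$.

Note that if $1\in C_i$ and $\pp_i$ divides $2$, then $k_{\pp_i}=\Qq_2(\sqrt{-1})$. In this case $\pp_i$ is the only prime of $k$ above $2$.

\medskip
Suppose first that one of the two sets, say $C_1$, is all of $W$. Then $W_1$ is trivial. If $\pp_1$ is odd, we take $\qq=\pp_1$. Otherwise all the other primes are odd. For $m,n\in W$, the symbol $(m,n)_v$ is then trivial at $\pp_1$. It is trivial at the real places by positivity, and at the primes outside $R$ because the valuations there are even. By Hilbert reciprocity it is also trivial at $\qq=\pp_2$.

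\medskip
In the remaining case $C_1$ and $C_2$ are disjoint, and each contains half of $W$. Assume that $1\in C_1$. Then $-1$ is a square in $k_{\pp_1}$, the group $W_1$ has order two, and $W_2=\{1,-1\}$. If $\pp_1$ is odd, we take $\qq=\pp_1$, since $(n,n)_{\pp_1}=(n,-1)_{\pp_1}=1$. Otherwise $\pp_2$ is odd, and we take $\qq=\pp_2$, since $W_2$ is represented by units.
\end{proof}

\begin{theorem}\label{KS}
Every fake quadric of Kuga--Shavel type has an exceptional collection
$$
\Oo_X,\quad\Oo_X(-A),\quad\Oo_X(-\theta),\quad\Oo_X(-\theta-A)
$$
with $2\theta=K$ and $2A\equiv K_1$.
\end{theorem}

\begin{proof}
Let $\qq$ be given by Lemma \ref{hilbert}, let $Q$ be its norm, and let $\pp$ be the other prime of $R$. By Theorem \ref{criterion} with $\nn=\qq$, it suffices to find a unitary character $\psi_0$ of $\tG$ that is trivial on $\Lambda^1(\qq)$ and has $\psi_0(-1)=-1$. We construct it inside the local division algebra $B_\qq$. The residue field of $\Lambda_\qq$ is $\Ff_{Q^2}$, and the norm one group $B_\qq^1=\Lambda_\qq^1$ maps onto the subgroup $\mu_{Q+1}$ of $\Ff_{Q^2}^*$.

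\medskip
Suppose that all classes in $W$ have even valuation at $\qq$. Then $\tG\subset\varpi^{\Zz}\times\Lambda_\qq^*$, where $\varpi$ is a uniformizer of $k_\qq$. We project to $\Lambda_\qq^*$, reduce to $\Ff_{Q^2}^*$, and apply a faithful character. Since $Q$ is odd, this gives the required $\psi_0$.

\medskip
Suppose now that some $g\in\tG$ has a norm $n$ of odd valuation at $\qq$. The equality $(n,-1)_\qq=(n,n)_\qq=1$ shows that $Q\equiv1\pmod4$. A nonsquare unit pairs nontrivially with $n$, so the image of $W$ in $k_\qq^*/(k_\qq^*)^2$ is $\{1,n\}$. Hence $\tG$ lies in the group $G$ generated by $g$ and $k_\qq^*B_\qq^1$.

Let $H\subset B_\qq^1$ be the preimage of the squares in $\mu_{Q+1}$. It has index two in $B_\qq^1$, is normal in $B_\qq^*$, and contains $\Lambda^1(\qq)$. It does not contain $-1$, because $(Q+1)/2$ is odd. The group $G/H$ is generated by $g$ and the central subgroup $k_\qq^*B_\qq^1/H$, so it is abelian. It therefore has a unitary character with value $-1$ at $-1$. We let $\psi_0$ be the restriction of this character to $\tG$.
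\end{proof}

\begin{remark}
Let $\mathcal{A}\subset D^b(X)$ be the orthogonal complement of the collection in Theorem \ref{KS}. Its Hochschild homology vanishes by additivity \cite{Ku}. The category itself is nonzero. Indeed, $\Gamma$ maps onto $W$, and onto $\mu_{Q+1}/\{\pm1\}$ if $W$ is trivial. So $X$ has a nontrivial torsion line bundle $T$, and $[T]-[\Oo_X]$ is a nonzero torsion element of $K_0(X)=\Zz^4\oplus K_0(\mathcal{A})$. Bloch's conjecture for surfaces with $p_g=0$, a proof of which is given in the recent preprint \cite{OA}, implies further that $K_0(\mathcal{A})$ is finite, so that $\mathcal{A}$ is a quasiphantom category. None of the theorems above depends on that preprint.
\end{remark}

\begin{table}[htp]
\caption{Solutions of \eqref{disc}. The bound is $390/(EP_0)$, rounded up.}
\begin{center}
\begin{tabular}{|l|l|c|c|c|c|l|}
\hline
prime $2$ & prime $3$ & norms & $P_0$ & $E$ & bound & $D$\\
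\hline
split & split & $2,2,3,3$ & $1/4$ & $9/4$ & $694$ & $73$\\
split & ramified & $2,2,3,5$ & $1/2$ & $2$ & $390$ & $33,57,105$\\
split & inert & $2,2,5,5$ & $1$ & $9/5$ & $217$ & $17$\\
ramified & split & $2,3,3,5$ & $1$ & $27/16$ & $232$ & $28,40$\\
ramified & ramified & $2,3,5,5$ & $2$ & $3/2$ & $130$ & $12,24,60$\\
ramified & inert & $2,5,5,7$ & $6$ & $27/20$ & $49$ & $8$\\
inert & split & $3,3,4,5$ & $3$ & $27/20$ & $97$ & $13$\\
inert & ramified & $3,4,5,5$ & $6$ & $6/5$ & $55$ & $21$\\
inert & inert & $4,5,5,7$ & $18$ & $27/25$ & $21$ & $5$\\
\hline
\end{tabular}
\end{center}
\label{tab1}
\end{table}

\begin{table}[htp]
\caption{The least value of $\zeta_k(-1)P$ for $r\geq4$.}
\begin{center}
\begin{tabular}{|c|c|l|c|c|}
\hline
$D$ & $\zeta_k(-1)$ & smallest norms of primes & least value & $2^{t-1}$\\
\hline
$5$ & $1/30$ & $4,5,9,11$ & $2$ & $1$\\
$8$ & $1/12$ & $2,7,7,9$ & $3/2$ & $1$\\
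$12$ & $1/6$ & $2,3,11,11$ & $25/12$ & $2$\\
$13$ & $1/6$ & $3,3,4,13$ & $3/2$ & $1$\\
$17$ & $1/3$ & $2,2,9,13$ & $2$ & $1$\\
$60$ & $2$ & $2,3,5,7$ & $6$ & $4$\\
\hline
$21$ & $1/3$ & $3,4,5,5,7$ & $2$ & $2$\\
$24$ & $1/2$ & $2,3,5,5,19$ & $1$ & $2$\\
$28$ & $2/3$ & $2,3,3,7,19$ & $1$ & $2$\\
$33$ & $1$ & $2,2,3,11,17,17,25$ & $5/4$ & $2$\\
\hline
\end{tabular}
\end{center}
\label{tab2}
\end{table}

\begin{thebibliography}{CKKL}

\bibitem[Bo]{Bo} A. Borel, \emph{Commensurability classes and volumes of hyperbolic $3$-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 1--33.

\bibitem[Bu]{Bu} D. Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

\bibitem[Ca]{Ca} F. Catanese, \emph{Odd fake $\Qq$-homology quadrics exist}, arXiv:2504.17475.

\bibitem[CKKL]{CKKL} F. Catanese, J. Keum, D. G. Kim, K.-S. Lee, \emph{Odd and even fake quadrics isogenous to a product}, arXiv:2611.06077.

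\bibitem[Ch]{Ch} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951), 36--44.

\bibitem[Dz]{Dz} A. D\v{z}ambi\'c, \emph{Fake quadrics from irreducible lattices acting on the product of upper half planes}, Math. Ann. 360 (2014), 23--51.

\bibitem[DR]{DR} A. D\v{z}ambi\'c, X. Roulleau, \emph{Automorphisms and quotients of quaternionic fake quadrics}, arXiv:1201.5051.

\bibitem[Fa]{Fa} N. Fakhruddin, \emph{Exceptional collections on $2$-adically uniformised fake projective planes}, Math. Res. Lett. 22 (2015), 43--57.

\bibitem[GS]{GS} S. Galkin, E. Shinder, \emph{Exceptional collections of line bundles on the Beauville surface}, arXiv:1210.3339.

\bibitem[JL]{JL} H. Jacquet, R. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic $L$-functions for CM fields}, Invent. Math. 49 (1978), 199--297.

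\bibitem[KKL]{KKL} H. K. Kim, Y.-H. Kim, K.-S. Lee, \emph{Quasiphantom categories on a family of surfaces isogenous to a higher product}, arXiv:1511.02139.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem[LS]{LS} K.-S. Lee, T. Shabalin, \emph{Exceptional collections on some fake quadrics}, arXiv:1410.3098.

\bibitem[LSV]{LSV} B. Linowitz, M. Stover, J. Voight, \emph{Commensurability classes of fake quadrics}, Selecta Math. (N.S.) 25 (2019), Paper No. 48.

\bibitem[Mix]{Mix} \emph{Parity of fake quadrics isogenous to a product of mixed type}, preprint, arXiv:2612.24628.

\bibitem[OA]{OA} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, 2026, github.com/openai/math.

\bibitem[Ra]{Ra} M. Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. 36 (1978), 255--335.

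\bibitem[Sh]{Sh} I. Shavel, \emph{A class of algebraic surfaces of general type constructed from quaternion algebras}, Pacific J. Math. 76 (1978), 221--245.

\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\end{thebibliography}

\end{document}
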